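# Sideband Screening and the Recoil Limit of Quantum Atomic Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

**A subwavelength array of pinned atoms can reflect light perfectly. Trapped atoms recoil, and with one atom per trap existing theories give a reflection loss of order $\eta^2$, where $\eta$ is the Lamb–Dicke parameter. We derive the $S$ matrix in state-dependent traps, including the rescattering of motional sidebands, and show that this limit can be removed. For a single layer we treat recoil, trapping mismatch and vacancies together, at leading order and for any trap frequency. The best mismatch is a constant force rather than zero, and the remaining loss has a sharp lower bound of order $\eta^2$. We then add atoms that are light-shifted onto the sidebands, and solve the resolved-sideband limit to all orders in $\eta$. Six added atoms per cell reduce the loss to order $\eta^{10/3}$. For every $p$, a cell with a fixed number of atoms has loss $O(\eta^p)$. The construction uses static potentials and does not rely on quantum statistics.**

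## 1 Introduction

An efficient interface between light and atoms must scatter few photons into unwanted directions. Ordered arrays achieve this by interference. A subwavelength layer of pinned atoms is a perfect mirror [1,2], and cooperative reflection has been observed in an optical lattice [3]. Real atoms move in their traps, however. A photon that leaves a phonon behind is lost from the coherent beam.

Zhang [4] derived an $S$ matrix that includes fractional filling and different traps for the ground and excited states. It predicts that mismatch degrades the mirror and that recoil enters at order $\eta^2$. Photons on the motional sidebands escape without further scattering in that theory. Nielsen et al. [5] included their rescattering in a one-phonon polaron theory with identical traps for both states, and found reflectances above 99%. The loss is again of order $\eta^2$.

For tight traps, each atom radiates incoherently at the rate $\eta^2\gamma$, where $\gamma$ is the natural linewidth [6–8]. This rate is usually regarded as a floor set by zero-point motion [9,10]. Wang et al. [11] recently proposed to evade it by Pauli blocking, with several identical fermions in each trap. We know of no earlier way to change the $\eta^2$ scaling of a free-space mirror with one atom per trap and a fixed number of atoms per area.

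Here we show that trapping mismatch provides one. We first extend the $S$ matrices of [4,5] and find the optimal mismatch for a single layer, where a loss of order $\eta^2$ is unavoidable. We then surround each mirror atom with atoms resonant near its sidebands. They do not respond to the probe, but their induced dipoles cancel the sideband radiation. This problem is exactly solvable when the sidebands are resolved. Our main result is that the reflection loss can then be made smaller than any prescribed power of $\eta$.

Related ideas appear in other settings. Spectator atoms [12] and unequal trap frequencies [9] have been proposed for cooling. Optical feedback and coherent scattering have been proposed to suppress phonon sidebands [13] and photon recoil [14]. Our tuning condition is of the Friedrich–Wintgen type [15].

## 2 Multiple-Scattering Approach to Quantum Atomic Arrays

### 2.1 Model

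We consider a square lattice in the $x$-$y$ plane with spacing $a<\lambda=2\pi/k$, and set $\hbar=1$. Each cell contains $M$ harmonic traps, with at most one two-level atom per trap. The transition has circular polarization $\mathbf e=(\mathbf e_x+i\mathbf e_y)/\sqrt2$.

A trap has frequencies $\nu_\alpha$, zero-point widths $\sigma_\alpha$ and Lamb–Dicke parameters $\eta_\alpha=k\sigma_\alpha$, for $\alpha=x,y,z$. Its real eigenfunctions $\varphi_{\mathbf m}$ have excitation energies $E_{\mathbf m}=\mathbf m\cdot\boldsymbol\nu$. We write $1_\alpha$ for the state with one phonon along $\alpha$.

Eliminating the photons in the Born–Markov approximation [5,9] gives, for one internal excitation,

$$
H=H_{\rm trap}+\sum_j\Big(U_j(\hat{\mathbf r}_j)-\frac{i\gamma}{2}\Big)|e_j\rangle\langle e_j|+\sum_{j\ne l}\mathcal G(\hat{\mathbf r}_j-\hat{\mathbf r}_l)|e_j\rangle\langle e_l|. \tag{1}
$$

Here $H_{\rm trap}$ is the total phonon energy and $U_j=V_e-V_g$ is the mismatch in trap $j$. The coupling is $\mathcal G=-(3\pi\gamma/k)\,\mathbf e^*\cdot\mathbf G\cdot\mathbf e$, with $\mathbf G$ the dyadic Green's function. It is even and satisfies

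$$
-2\,{\rm Im}\,\mathcal G(\mathbf r)=\gamma\langle e^{i\mathbf k\cdot\mathbf r}\rangle,\qquad
\mathcal G(\mathbf r)\underset{kr\to0}{\simeq}\frac{3\gamma}{4k^3}J(\mathbf r),\qquad J(\mathbf r)=\frac{3z^2-r^2}{2r^5}. \tag{2}
$$

The brackets average over the directions of $\mathbf k$ with weight $\frac34(1+\hat k_z^2)$. We cut off ${\rm Re}\,\mathcal G$ below distances of order $\sigma$. The cutoff enters only through overlaps between different traps, which will be smaller than any power of $\eta$.

All atoms start in the motional ground state $|0\rangle$. A weak probe with detuning $\delta$ arrives along $+z$. The excited amplitude and the coherent reflection amplitude are

$$
(\delta-H)|\Psi\rangle=\Omega\sum_je^{ik\hat z_j}|e_j,0\rangle,\qquad
S=-\frac{i\Gamma_0}{2\Omega}\sum_{j\in{\rm cell}}\langle e_j,0|e^{ik\hat z_j}|\Psi\rangle, \tag{3}
$$

where $\Gamma_0=3\pi\gamma/(ka)^2$. The reflectance is $R=|S|^2$, and the incident photon flux per cell is $2|\Omega|^2/\Gamma_0$. Lattice sums are taken with the outgoing-wave prescription $k\to k+i0$.

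### 2.2 Expansion for a Single Layer

Let $M=1$, and fill the sites independently with probability $n$. We define

$$
\varepsilon(\mathbf q)=-\frac{i\gamma}2+\sum_{\mathbf R\ne0}\mathcal G(\mathbf R)e^{-i\mathbf q\cdot\mathbf R},\qquad
v_\alpha(\mathbf q)=-i\sum_{\mathbf R\neq0}\partial_\alpha\mathcal G(\mathbf R)e^{-i\mathbf q\cdot\mathbf R},\qquad
g(E)=\int_{\mathbf q}\frac1{E-\varepsilon(\mathbf q)+i0}.
$$

Here $\int_{\mathbf q}$ is the Brillouin-zone average. At zero momentum, $\varepsilon(0)=\Delta-i\Gamma_0/2$, where $\Delta$ is the cooperative shift [2]. We set $Z=\delta-\varepsilon(0)$ and $U_{\mathbf m}=\langle\mathbf m|U|0\rangle$, and absorb $U_0$ into $\delta$.

We count $U$ and $\eta_\alpha$ as first order, and $1-n$ as second order. Appendix A gives, through second order,

$$
S=-\frac{i\Gamma_0/2}{Z-\Sigma}, \tag{4}
$$

$$
\begin{aligned}
\Sigma={}&\Delta_2-\eta_z^2(\delta-\Delta)-\frac{i\gamma}2\sum_\alpha\langle\hat k_\alpha^2\rangle\eta_\alpha^2
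+\sum_{\mathbf m\ne0}\big(U_{\mathbf m}+i\eta_zZ\,\delta_{\mathbf m,1_z}\big)^2g(\delta-E_{\mathbf m})\\
&+\sum_{\alpha=x,y}\sigma_\alpha^2\int_{\mathbf q}\frac{v_\alpha^2}{\delta-\nu_\alpha-\varepsilon+i0}-\frac{1-n}{g(\delta)} .
\end{aligned} \tag{5}
$$

The constant $\Delta_2$ is real. The ratios $\nu_\alpha/\gamma$ are arbitrary, provided the energies in (5) avoid the van Hove singularities of $\varepsilon$.

For $U=0$ and $n=1$, these are the one-phonon processes studied in [5]. If we drop recoil and replace $g(E)$ by the isolated-atom propagator $1/(E+i\gamma/2)$, we recover the expansion of the formula in [4]. Neither work contains the interference between $U_{1_z}$ and recoil.

### 2.3 Exact Summation for Resolved Sidebands

We now take unit filling and label the traps in a cell by a *type* $\mu$. Type $0$, at the origin, is the mirror atom. The other types form a finite tree below it. Each has a parent type $\mu$ and is assigned to one motional state $\mathbf m\neq0$ of that parent. We call the set of types with the same pair $(\mu,\mathbf m)$ a *screen*.

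The mismatch is constant within each trap:

$$
U_i=-W_i+\theta_i,\qquad W_0=0,\qquad W_i=W_\mu+\mathbf m\cdot\boldsymbol\nu_\mu\quad\text{for }i\text{ in screen }(\mu,\mathbf m). \tag{6}
$$

Thus $W_i$ places atom $i$ on a sideband of its parent, and $\theta_i$ is a fine adjustment. We choose the $3M$ trap frequencies to be rationally independent. To simplify constants, we take all Lamb–Dicke parameters to be $\eta[1+O(\eta)]$, and write $\sigma=\eta/k$.

The *resolved-sideband limit* is $\gamma\to0$ at fixed traps, with $\delta/\gamma$ and $\theta_i/\gamma$ fixed. It is the limit in which the rate $\eta^2\gamma$ is usually derived [6–8], and we take it before all other limits. The operator $H_{\rm trap}-\sum_jW_j|e_j\rangle\langle e_j|$ has finitely many distinct eigenvalues below any energy. Its zero eigenvalue is therefore isolated, and in this limit (3) is restricted to that eigenspace.

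By rational independence, the excited type fixes the number of phonons of every type and direction. Only its ancestors carry phonons, in the states listed along its branch. A hop from type $\mu$ to type $\mu'$ changes the motion of only the two atoms involved. The two sets of ancestors can therefore differ only by $\mu$ or $\mu'$. This leaves three processes:

1. The excitation hops within one screen, or between mirror atoms, without changing any phonons. The atoms may lie in different cells.
2. It hops from an atom of type $\mu$ to screen $(\mu,\mathbf m)$, leaving the emitter in state $\mathbf m$.
3. It returns to that same emitter, which absorbs its phonons.

Phonons are thus absorbed in the reverse order of their emission, and only nested diagrams occur. This resembles the retraceable-path approximation [16], but here it follows from a selection rule.

To sum the diagrams, we introduce the transition densities $f_{\mu\mathbf m}=\varphi_{\mu\mathbf m}\varphi_{\mu0}$, centred on their traps, and write $f_\mu=f_{\mu0}$. For real densities with Fourier transforms $\hat f$, let

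$$
B(f,f')=\iint f(\mathbf r)\mathcal G(\mathbf r-\mathbf r')f'(\mathbf r'),\qquad
P(f,f')=-2\,{\rm Im}\,B(f,f')=\gamma\langle\hat f^*\hat f'\rangle .
$$

Then $P(f)\equiv P(f,f)$ is the rate at which $f$ radiates. Completeness gives $\sum_{\mathbf m}P(f_{\mu\mathbf m})=\gamma$.

Eliminating the screens from the leaves upward gives each type a local response $\pi_\mu$:

$$
\pi_\mu^{-1}=\delta-\theta_\mu+\frac{i\gamma}2-\sum_{\mathbf m\neq0}\Sigma_{\mu\mathbf m},\qquad
\Sigma_{\mu\mathbf m}=s^{T}(A-K)^{-1}s . \tag{7}
$$

If $(\mu,\mathbf m)$ has no screen, then $\Sigma_{\mu\mathbf m}=0$. Otherwise $A$ acts on the screen within each cell, and $K$ connects different cells:

$$
A_{ii}=\pi_i^{-1},\qquad A_{ij}=-B(f_i,f_j)\ \ (i\ne j),\qquad
K_{i\mathbf R,j\mathbf R'}=B(f_i^{\mathbf R},f_j^{\mathbf R'})\ \ (\mathbf R\ne\mathbf R'),\qquad
s_{i\mathbf R}=B(f_i^{\mathbf R},f_{\mu\mathbf m}).
$$

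A superscript denotes translation by a lattice vector. Both matrices are symmetric. The inverse in (7) is the sum of the multiple-scattering series in $K$. Appendix B proves that this series converges for the cells used below.

The probe drives only the mirror atoms, with amplitude $\Omega e^{-\eta_z^2/2}$. Poisson summation gives

$$
\sum_{\mathbf R\ne0}B(f_0^{\mathbf R},f_0)=\tilde\Delta-\tfrac i2\big[\tilde\Gamma-P(f_0)\big],\qquad \tilde\Gamma=\Gamma_0e^{-\eta_z^2},
$$

with $\tilde\Delta$ real. Hence, to all orders in $\eta$,

$$
S=-\frac{i\tilde\Gamma/2}{{\rm Re}\,\pi_0^{-1}-\tilde\Delta+i(\tilde\Gamma+\ell_0)/2}. \tag{8}
$$

The loss rate of type $\mu$ is

$$
\ell_\mu\equiv2\,{\rm Im}\,\pi_\mu^{-1}-P(f_\mu)=\sum_{\mathbf m\ne0}\ell_{\mu\mathbf m},\qquad
\ell_{\mu\mathbf m}=P(f_{\mu\mathbf m})-2\,{\rm Im}\,\Sigma_{\mu\mathbf m}. \tag{9}
$$

At fixed $\delta$, the self-energies of $\mu$ depend only on the shifts of its descendants. We can therefore use $\theta_\mu$ to give ${\rm Re}\,\pi_\mu^{-1}$ any value without changing $\ell_\mu$. In particular, tuning $\theta_0$ to resonance gives

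$$
R=(1+\ell_0/\tilde\Gamma)^{-2}. \tag{10}
$$

## 3 Trapping Effects on the Reflection Loss

We first use magic traps to set a benchmark. We then optimize the mismatch for a single layer, and finally use screens to cancel the recoil loss.

### 3.1 Magic Wavelength

For one atom per cell in an isotropic magic trap, (9) gives the known rate $\ell_0=\gamma(1-e^{-\eta^2})$.

Adding ordinary resonant atoms changes only the prefactor of the loss. Take $M$ atoms per cell in such traps, at arbitrary positions, in the resolved-sideband limit. We allow arbitrary fine shifts $\theta_\mu$, but set all $W_\mu=0$.

If their amplitudes are $c_\mu$, each cell emits inelastic photons at the rate $\gamma(1-e^{-\eta^2})\sum|c_\mu|^2$. This cannot exceed the fraction $1-R$ of the incident flux. The Cauchy–Schwarz inequality applied to (3) gives

$$
R\le\frac{\Gamma_0^2e^{-\eta^2}}{4|\Omega|^2}\,M\sum_\mu|c_\mu|^2 .
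$$

Combining the two statements, we find

$$
\frac{1-R}{R}\ge\frac{2\gamma\,(e^{\eta^2}-1)}{M\Gamma_0}. \tag{11}
$$

No geometry or fine detuning in this class improves on $\eta^2$ at fixed $M$ and $a$.

### 3.2 Trapping Mismatch

We return to a single layer with arbitrary $\nu_\alpha/\gamma$. To leading order, (4) gives the peak reflectance $R=1-2\ell/\Gamma_0$, where $\ell=-2\,{\rm Im}\,\Sigma$ at $\delta=\Delta$. At this detuning $i\eta_zZ=-\eta_z\Gamma_0/2$ is real, so a real potential can cancel it.

Let $D(E)=-2\,{\rm Im}\,g(E)$. It is strictly positive, because ${\rm Im}\,\varepsilon\le0$ everywhere and ${\rm Im}\,\varepsilon<0$ inside the light cone. Using $\langle\hat k_z^2\rangle=2/5$, we obtain

$$
\ell=\frac25\eta_z^2\gamma+\sum_{\mathbf m\ne0}\Big(U_{\mathbf m}-\frac{\eta_z\Gamma_0}2\delta_{\mathbf m,1_z}\Big)^2D(\Delta-E_{\mathbf m})+\ell_x+\ell_y+(1-n)\frac{D(\Delta)}{|g(\Delta)|^2}. \tag{12}
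$$

The in-plane terms $\ell_x$ and $\ell_y$ are proportional to $\eta_x^2$ and $\eta_y^2$, and do not depend on $U$. Appendix A shows that they are nonnegative.

The sum in (12) vanishes exactly when $U\varphi_0=\frac12k\Gamma_0z\,\varphi_0$. Up to a constant, the unique optimal mismatch at this order is therefore

$$
V_e(\mathbf r)-V_g(\mathbf r)=\tfrac12k\Gamma_0\,z . \tag{13}
$$

This displaces the excited-state trap toward the light source. Compared with the magic trap, it lowers the loss rate by $\frac14\eta_z^2\Gamma_0^2D(\Delta-\nu_z)$. The magic trap is thus not optimal at any finite $\nu_z$.

Since every term in (12) is nonnegative, we also have, to leading order,

$$
1-R\ge\frac{4\gamma}{5\Gamma_0}\eta_z^2=\frac{4(ka)^2}{15\pi}\eta_z^2 . \tag{14}
$$

The bound is sharp for every $\nu_z/\gamma$. It is reached with (13) at unit filling as $\eta_{x,y}/\eta_z\to0$. Its origin is that a dipole displaced along $z$ radiates a field that is odd in $z$, which other dipoles in the same plane cannot cancel.

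### 3.3 Recoil Effects

We now use the screens of Section 2.3. We fix $a<\lambda$ with $a\ne\lambda/2,\lambda/\sqrt2$, which includes the spacing $0.68\lambda$ of [3]. Distances within a cell will be of order $h$, with $\sigma\ll h\ll\lambda$. The near-field coupling is then of order $J_h=3\gamma/[4(kh)^3]$.

**Tuning a screen.** Consider the screen $(\mu,\mathbf m)$. Choose real, nonzero target amplitudes $y_i$ on its atoms in the emitter's cell, and set $y=0$ in all other cells. The combined source and the residual are

$$
F=f_{\mu\mathbf m}+\sum_iy_if_i,\qquad \rho=s-(A-K)y .
$$

Since $A-K$ is symmetric and $y^TKy=0$,

$$
\Sigma_{\mu\mathbf m}=2y^Ts-y^TAy+\rho^T(A-K)^{-1}\rho .
$$

We insert this in (9) and use $2\,{\rm Im}\,A_{ij}=P(f_i,f_j)+\ell_i\delta_{ij}$. The result is the exact identity

$$
\ell_{\mu\mathbf m}=P(F)+\sum_iy_i^2\ell_i-2\,{\rm Im}\big[\rho^T(A-K)^{-1}\rho\big]. \tag{15}
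$$

The first term is the radiation of the combined source. The second is the recoil loss of the screen itself. The third includes all further scattering in the infinite array.

We choose the fine shifts so that

$$
{\rm Re}\,\pi_i^{-1}=\frac1{y_i}{\rm Re}\Big[B(f_i,f_{\mu\mathbf m})+\sum_{j\ne i}B(f_i,f_j)y_j\Big]. \tag{16}
$$

This removes the large near-field part of the residual and leaves

$$
\rho_{i0}=-\tfrac i2\big[P(f_i,F)+\ell_iy_i\big],\qquad
\rho_{i\mathbf R}=B(f_i^{\mathbf R},F)\quad(\mathbf R\neq0). \tag{17}
$$

Suppose that $\|A^{-1}\|=O(1/J_h)$. Suppose also that $\int F\phi=O(\epsilon)$ for every field $\phi$ of unit size that is smooth on the scale $\lambda$. Appendix B then gives

$$
\big|\rho^T(A-K)^{-1}\rho\big|\le\frac{C(kh)^3}{\gamma}\Big(\gamma\epsilon+\max_i|\ell_iy_i|\Big)^2 . \tag{18}
$$

Here and below, $C$ denotes constants independent of $\eta$ and $h$.

**Seven atoms per cell.** We screen the three one-phonon states of the mirror atom. For $\mathbf m=1_\alpha$, we place two atoms at $\pm h\mathbf e_\alpha$ and choose

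$$
y_\pm=\mp\beta_\alpha\frac{\sigma_{\alpha}}{2h},\qquad
\beta_\alpha=1+\frac{(kh)^2}6\frac{\langle\hat k_\alpha^4\rangle}{\langle\hat k_\alpha^2\rangle},\qquad
kh=\zeta\eta^{1/3}.
$$

Here $\sigma_\alpha$ is the width of the mirror atom and $\zeta$ is fixed. To leading order, the sources are $\pm3J_hJ(\mathbf e_\alpha)\sigma/h$, and the coupling within the pair is $J_hJ(\mathbf e_\alpha)/8$. Equation (16) gives

$$
\frac A{J_h}\to-\frac{J(\mathbf e_\alpha)}8\begin{pmatrix}49&1\\1&49\end{pmatrix},\qquad
J(\mathbf e_x)=J(\mathbf e_y)=-\tfrac12,\quad J(\mathbf e_z)=1 .
$$

This matrix is invertible.

The zeroth moment of $F$ vanishes. Its first and second moments are $O(\sigma k^2h^2)$ and $O(\sigma^3/h)$, and its third absolute moment is $O(\sigma h^2)$. Thus $\epsilon=\eta(kh)^2$, and (18) is $O(\gamma\eta^{13/3})$.

The radiation amplitude is

$$
\hat F=-i\eta_\alpha\Big[\hat k_\alpha-\beta_\alpha\frac{\sin(kh\,\hat k_\alpha)}{kh}\Big]+O\Big(\frac{\eta^3}{kh}\Big).
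$$

Expanding the sine, we find

$$
P(F)=\frac{\gamma\eta^2(kh)^4}{36}\Big[\langle\hat k_\alpha^6\rangle-\frac{\langle\hat k_\alpha^4\rangle^2}{\langle\hat k_\alpha^2\rangle}\Big]+O(\gamma\eta^4).
$$

The second, fourth and sixth angular moments are $\frac3{10},\frac6{35},\frac5{42}$ for $\alpha=x,y$, and $\frac25,\frac9{35},\frac4{21}$ for $\alpha=z$. The three brackets therefore sum to $(31+31+37)/1470$.

Each of the six added atoms has $\ell_i\simeq\eta^2\gamma$ and $y_i^2\simeq\sigma^2/4h^2$. The unscreened states of the mirror atom have at least two phonons and contribute $O(\gamma\eta^4)$. Altogether,

$$
\frac{\ell_0}\gamma=\frac{11}{5880}\eta^2(kh)^4+\frac{3\eta^4}{2(kh)^2}+O(\eta^4). \tag{19}
$$

The minimum lies at $\zeta^6=4410/11$, or $\zeta\approx2.72$. Equation (10) then gives

$$
1-R=\frac92\Big(\frac{11}{4410}\Big)^{1/3}\frac{\gamma}{\Gamma_0}\,\eta^{10/3}+O(\eta^4)\approx0.61\,\frac\gamma{\Gamma_0}\,\eta^{10/3}. \tag{20}
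$$

As $\eta\to0$, this is smaller than both (11) and (14) by a factor of order $\eta^{4/3}$.

**Arbitrary order.** Larger screens reduce the first term of (19), and screening the added atoms reduces the second. Doing both gives our main result.

> *For every integer $p\ge3$, there is a cell with a finite number $M_p$ of singly occupied traps, independent of $\eta$, with the following property. For all sufficiently small $\eta$, constant light shifts can be chosen so that, in the resolved-sideband limit,*
> $$1-R\le C_p\,\eta^p. \tag{21}$$
> *All distances between traps in the cell are of order $\eta^{1/2}\lambda$.*

To prove it, set $kh=\eta^{1/2}$, so that $t\equiv\sigma/h=\eta^{1/2}$ as well. Let $L=p-1$, and build a tree with $p-2$ generations below the mirror atom. Every type above the last generation receives one screen for each $\mathbf m$ with $1\le|\mathbf m|\le L$.

Each screen has $N=\binom{L+3}3$ atoms, displaced from their parent by $h\boldsymbol\xi_1,\dots,h\boldsymbol\xi_N$. The points $\boldsymbol\xi_i$ are fixed and generic, so all traps in the cell are distinct. There are then Lagrange polynomials $\Lambda_i$ of degree at most $L$ with $\Lambda_i(\boldsymbol\xi_j)=\delta_{ij}$.

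We choose $y$ so that all moments of $F$ through degree $L$ vanish exactly. In units of $h$, the matrix of these $N$ linear equations tends to the invertible interpolation matrix as $t\to0$. The oscillator identity

$$
f_{\mu\mathbf m}=\frac1{\sqrt{\mathbf m!}}\prod_\alpha(-\sigma_{\mu\alpha}\partial_\alpha)^{m_\alpha}f_\mu
$$

then gives

$$
y_i=\frac{t^{|\mathbf m|}}{\sqrt{\mathbf m!}}\big[\bar y_i+o(1)\big],\qquad
s_{i0}=\frac{J_ht^{|\mathbf m|}}{\sqrt{\mathbf m!}}\big[\bar s_i+o(1)\big],
$$

where $\bar y_i=-\partial^{\mathbf m}\Lambda_i(0)$ and $\bar s_i=(-\partial)^{\mathbf m}J(\boldsymbol\xi_i)$.

We tune the screens by (16), starting at the leaves. Assume inductively that the atoms of a screen have $\ell_i=O(\gamma)$. Then ${\rm Im}\,A=O(\gamma)\ll J_h$, and $A/J_h$ tends to the real matrix

$$
\bar A_{ii}=\frac1{\bar y_i}\Big[\bar s_i+\sum_{j\ne i}J(\boldsymbol\xi_i-\boldsymbol\xi_j)\bar y_j\Big],\qquad
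\bar A_{ij}=-J(\boldsymbol\xi_i-\boldsymbol\xi_j)\quad(i\neq j). \tag{22}
$$

Appendix C shows that, for generic points, all $\bar y_i$ are nonzero and $\bar A$ is invertible. Hence $\|A^{-1}\|=O(1/J_h)$.

The vanishing moments and Taylor's theorem give $\epsilon=(kh)^{L+1}$ and $P(F)=O(\gamma\epsilon^2)$. Also, $y_i^2=O(t^2)$.

For a fixed photon direction, the number of recoil phonons is Poisson distributed with mean $O(\eta^2)$. The unscreened states with $|\mathbf m|>L$ therefore contribute $O(\gamma\eta^{2L+2})$. Equations (9), (15) and (18) now give

$$
|\ell_\mu|\le C\Big[\gamma\eta^{L+1}+\eta\max_{i\ \text{child of}\ \mu}|\ell_i|\Big]. \tag{23}
$$

The leaves have $\ell_i=O(\gamma\eta^2)$, so (23) maintains the inductive assumption. Applying it $p-2$ times yields $\ell_0=O(\gamma\eta^p)$. Equation (10) then proves (21).

## 4 Summary and Outlook

We have derived the reflection amplitude of an atomic array in state-dependent traps, including multiple scattering on the motional sidebands. For a single layer, a constant state-dependent force minimizes the leading-order loss, which obeys the sharp bound (14). With atoms tuned to the sidebands, seven atoms per cell give a loss of order $\eta^{10/3}$, and larger cells give any prescribed power. The $\eta^2$ scaling is therefore not a fundamental consequence of zero-point motion.

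The screening results assume unit filling, ground-state cooling and a probe at the design frequency. They also require the near-field couplings to be small compared with the relevant differences of trap frequencies. We have not bounded the corrections at finite $\gamma/\nu$.

The number $M_p$ grows rapidly with $p$, so (21) is an existence result. The seven-atom cell is the natural candidate for further study on a narrow transition. At $\eta=0.1$, the asymptotic optimum has $h\approx0.2\lambda$. Since $kh$ is then not small, a quantitative design would require evaluating (7) in full.

## A The Self-Energy of a Single Layer

First let $n=1$, and let $c$ be the uniform zero-phonon amplitude. Write $c\,y^{\mathbf m}_{\mathbf R}$ for the amplitude with one atom in motional state $\mathbf m$ and the excitation displaced from it by $\mathbf R$. At zeroth order, $\Omega=Zc$. At first order, (3) reads

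$$
\big[\delta-E_{\mathbf m}-\varepsilon(\mathbf q)\big]y^{\mathbf m}(\mathbf q)=\tilde U_{\mathbf m}+s^{\mathbf m}(\mathbf q),\qquad
\tilde U_{\mathbf m}=U_{\mathbf m}+i\eta_zZ\,\delta_{\mathbf m,1_z}.
$$

The source $s$ is nonzero only for $\mathbf m=1_x,1_y$. There it equals $-\sigma_\alpha\partial_\alpha\mathcal G(\mathbf R)$ for $\mathbf R\ne0$, so that $s^{1_\alpha}(\mathbf q)=-i\sigma_\alpha v_\alpha$. We have used $\partial_z\mathcal G=0$ in the plane and $\sum_{\mathbf R\neq0}\nabla\mathcal G(\mathbf R)=0$.

Through second order, the zero-phonon equation and the output are

$$
(\delta-\bar\varepsilon)c=\Omega\Big(1-\frac{\eta_z^2}2\Big)+c\sum_{\mathbf m\neq0}\Big(U_{\mathbf m}y_0^{\mathbf m}+\sum_{\mathbf R}s_{\mathbf R}^{\mathbf m}y_{\mathbf R}^{\mathbf m}\Big),
$$

$$
S=-\frac{i\Gamma_0c}{2\Omega}\Big(1-\frac{\eta_z^2}2+i\eta_zy_0^{1_z}\Big).
$$

Here $\bar\varepsilon$ is $\varepsilon(0)$ averaged over the motional ground state, and we write ${\rm Re}\,\bar\varepsilon=\Delta+\Delta_2$. Poisson summation gives

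$$
-2\,{\rm Im}\,\bar\varepsilon=\Gamma_0(1-\eta_z^2)+\gamma\sum_\alpha\langle\hat k_\alpha^2\rangle\eta_\alpha^2 .
$$

Eliminating $c$ leads to (4), with

$$
\Sigma=\bar\varepsilon-\varepsilon(0)-\eta_z^2Z+\sum_{\mathbf m\ne0}\Big(\tilde U_{\mathbf m}y^{\mathbf m}_0+\sum_{\mathbf R}s^{\mathbf m}_{\mathbf R}y^{\mathbf m}_{\mathbf R}\Big).
$$

Cross terms between $\tilde U$ and $s$ vanish, since $v_\alpha$ is odd and $\varepsilon$ is even. This gives (5) at $n=1$.

A vacancy is a single-site defect [17]. It is equivalent to a source $-c/g(\delta)$ at that site, which sets the amplitude there to zero. Averaging to first order in $1-n$ gives the last term of (5).

It remains to show that $\ell_x,\ell_y\ge0$. Let $\mathbf Q$ run over the vectors equal to $\mathbf q$ modulo the reciprocal lattice with $|\mathbf Q|<k$. Poisson summation of (2) gives partial widths $\Gamma_{\mathbf Q}\ge0$ such that

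$$
-2\,{\rm Im}\,\varepsilon=\sum_{\mathbf Q}\Gamma_{\mathbf Q},\qquad
-2\,{\rm Im}\,v_\alpha=\sum_{\mathbf Q}\Gamma_{\mathbf Q}Q_\alpha,\qquad
\gamma\langle k_\alpha^2\rangle=\int_{\mathbf q}\sum_{\mathbf Q}\Gamma_{\mathbf Q}Q_\alpha^2 .
$$

Put $E=\Delta-\nu_\alpha$ and $u=v_\alpha/(E-\varepsilon)$. Writing $v_\alpha=v_\alpha^*+2i\,{\rm Im}\,v_\alpha$, we find, for radiating momenta,

$$
-2\,{\rm Im}(v_\alpha u)=\sum_{\mathbf Q}\Gamma_{\mathbf Q}\big(|u|^2+2Q_\alpha{\rm Re}\,u\big).
$$

For the remaining, dark momenta, $v_\alpha$ and $\varepsilon$ are real and only the pole contributes. Adding the direct emission $\gamma\sigma_\alpha^2\langle k_\alpha^2\rangle$ completes the square:

$$
\ell_\alpha=\sigma_\alpha^2\int_{\mathbf q}\sum_{\mathbf Q}\Gamma_{\mathbf Q}|Q_\alpha+u|^2+2\pi\sigma_\alpha^2\int_{\mathbf q\ {\rm dark}}v_\alpha^2\,\delta(E-\varepsilon)\ \ge0 .
$$

## B Convergence of the Lattice Series

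We need to control

$$
\mathcal K(\mathbf q,\mathbf x)=\sum_{\mathbf R\ne0}\mathcal G(\mathbf R+\mathbf x)e^{-i\mathbf q\cdot\mathbf R}=\mathcal K(-\mathbf q,-\mathbf x),\qquad|\mathbf x|\le a/2 .
$$

This function diverges on the light circles, so we first move the integration contour.

Ewald's representation [18] writes the corresponding scalar Helmholtz sum as

$$
\frac1{4a^2}\sum_{\mathbf Q}\frac{e^{i\mathbf Q\cdot\mathbf x}}{\kappa_{\mathbf Q}}\sum_\pm e^{\pm\kappa_{\mathbf Q}z}\,{\rm erfc}\Big(\frac{\kappa_{\mathbf Q}a}2\pm\frac za\Big),\qquad \kappa_{\mathbf Q}^2=\mathbf Q^2-k^2,
$$

plus a real-space part that is entire in $\mathbf q$. Here $\mathbf Q$ runs over all diffraction orders. Both parts converge with Gaussian speed, and both are smooth in $\mathbf x$ once the $\mathbf R=0$ term is subtracted. We obtain $\mathcal K$ by applying a second-order differential operator in $\mathbf x$. Its only singularities are therefore at $\kappa_{\mathbf Q}=0$.

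There is a smooth periodic real field $\mathbf w(\mathbf q)$ with $\mathbf w\cdot\mathbf Q>0$ whenever $|\mathbf Q|=k$. To see this, use units $2\pi/a=1$. The light circles have radius $a/\lambda<1$, so intersecting circles have centres at distance $1$ or $\sqrt2$.

Three such centres form a right isosceles triangle, whose circumradius is $1/\sqrt2$. Two circles have opposite normals at a common point only if their radius is $1/2$ or $1/\sqrt2$. We excluded both values. Every point thus lies on at most two circles, and the sum of their normals is a valid local choice of $\mathbf w$. A partition of unity joins these choices.

Now deform $\mathbf q\to\mathbf q-i\tau\mathbf w$, with $k\to k+i\chi$ and $\chi>0$ small. Near a light circle,

$$
{\rm Im}\,\kappa_{\mathbf Q}^2=-2\tau\,\mathbf w\cdot\mathbf Q-2k\chi<0 .
$$

Away from it, $|{\rm Re}\,\kappa_{\mathbf Q}^2|$ stays bounded below for small $\tau$. No singularity is crossed, so Brillouin-zone integrals of products of $\mathcal K$ are unchanged.

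We fix a small $\tau>0$ and let $\chi\to0$. On this contour, $\mathcal K$ and each of its derivatives with respect to $k\mathbf x$ are bounded by a constant times $\gamma$. Outside $|\mathbf x|\le a/2$, $\mathcal K$ grows at most exponentially, apart from the cut-off singularities at lattice points. The Gaussian tails of the densities therefore contribute less than any power of $\eta$.

It follows that $\|K(\mathbf q)\|\le C\gamma$ on the contour. If $\|A^{-1}\|=O(1/J_h)$, the series

$$
(A-K)^{-1}=\sum_{j\ge0}A^{-1}(KA^{-1})^j
$$

converges there geometrically, with ratio $O((kh)^3)$. For small $kh$, its sum has norm at most $2\|A^{-1}\|$.

By (17), the Fourier transform of the residual is

$$
\rho_i(\mathbf q)=-\tfrac i2\big[P(f_i,F)+\ell_iy_i\big]+\iint f_i(\mathbf r)\,\mathcal K(\mathbf q,\mathbf r-\mathbf r')F(\mathbf r').
$$

Both terms containing $F$ pair it with a smooth field of size $O(\gamma)$. Hence $|\rho_i(\pm\mathbf q)|\le C(\gamma\epsilon+|\ell_iy_i|)$. Integrating $\rho(-\mathbf q)^T[A-K(\mathbf q)]^{-1}\rho(\mathbf q)$ over the contour proves (18).

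## C Existence of Nondegenerate Screens

Fix $\mathbf m$ with $1\le|\mathbf m|\le L$. We show that the properties used in Section 3.3 hold on an open dense set of configurations $(\boldsymbol\xi_1,\dots,\boldsymbol\xi_N)$.

The $N$ monomials of degree at most $L$ are linearly independent. Their interpolation determinant is therefore a nonzero polynomial in the points. Where it does not vanish, the $\bar y_i$ are rational functions that satisfy

$$
\sum_i\bar y_i\,\boldsymbol\xi_i^{\mathbf m}=-\mathbf m!\,.
$$

At least one $\bar y_i$ is thus not identically zero. By permutation symmetry, none is.

The function $\bar s_i$ is $|\boldsymbol\xi_i|$ times a rational function. It is not identically zero either. Otherwise, since all derivatives of $J$ decay, repeated integration from infinity would give $J\equiv0$.

By (22), $\det\bar A$ is affine in each $\bar s_i$, and the term containing all of them is $\prod_i\bar s_i/\bar y_i$. The square root $|\boldsymbol\xi_i|$ appears only in $\bar s_i$. The other square roots are $|\boldsymbol\xi_i-\boldsymbol\xi_j|$.

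The quadratic forms under these roots have rank three and are pairwise nonproportional, so they define distinct irreducible complex hypersurfaces. Analytic continuation around a generic point of $\boldsymbol\xi_i\cdot\boldsymbol\xi_i=0$ therefore reverses the sign of $\bar s_i$ and changes nothing else.

Suppose that $\det\bar A$ vanished on an open set. It would then vanish for all $2^N$ choices of these signs. Taking the part that is odd in every $\bar s_i$ would give $\prod_i\bar s_i/\bar y_i\equiv0$, a contradiction. Hence $\det\bar A\ne0$ on an open dense set.

The tree has finitely many screens, and distinctness of all trap positions is also an open dense condition. All the requirements can therefore be met at once.
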